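\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rca}{\mathbf{RCA}}
\newcommand{\aca}{\mathbf{ACA}}
\newcommand{\bi}{\mathbf{\Pi^1_1}\textbf{-BI}}
\newcommand{\ind}{\mathbf{\Pi^1_1}\textbf{-IND}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\en}{\operatorname{en}}
\newcommand{\res}{\!\restriction\!}

\title[Derivatives and bar induction]{A short proof of the equivalence between derivatives of normal functions\\ and $\Pi^1_1$-bar induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Freund and M.~Rathjen have shown that $\Pi^1_1$-bar induction is equivalent, over $\aca_0$, to the statement that the derivative of any normal dilator is a dilator, and also to the statement that any normal dilator has some upper derivative that is a dilator. We give a short and self-contained proof of this theorem. To derive bar induction we use a single tree, which is a normal dilator as it stands, and whose fixed points provide rank functions. For the converse we observe that the accessible part of the derivative is closed under the formation of terms. The same arguments yield Freund's theorem on single fixed points.
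\end{abstract}

\maketitle

\section{Introduction}

A strictly increasing function $f$ on the ordinals is normal if it commutes with non-empty suprema. Its derivative is the increasing enumeration of its fixed points, and any normal function $g$ with $f\circ g=g$ is called an upper derivative of~$f$. Following P.~Aczel~\cite{aczel-phd,aczel-normal-functors} and J.-Y.~Girard~\cite{girard-pi2}, one can represent normal functions by certain functors on linear orders, the normal dilators. A normal dilator $T$ is coded by a set of natural numbers, and it transforms each well-order~$X$ into a well-order~$D^T_X$. Its derivative is given by a term system~$\partial T$. The main theorem of Freund and Rathjen~\cite[Theorem~5.9]{freund-rathjen} says that $\aca_0$ proves the equivalence of the following three statements:
\begin{enumerate}[label=(\arabic*)]
\item For each normal dilator $T$ and each well-order $X$, the order $D^{\partial T}_X$ is well-founded.
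\item Each normal dilator has an upper derivative that is a dilator.
\item $\Pi^1_1$-bar induction holds, i.\,e., for each $\Pi^1_1$-formula $\varphi$ (with parameters) and each well-order $X$ we have
\begin{equation*}
\forall_{x\in X}(\forall_{y<_Xx}\varphi(y)\rightarrow\varphi(x))\rightarrow\forall_{x\in X}\varphi(x).
\end{equation*}
\end{enumerate}
The purpose of this paper is to give a simpler proof. We keep the definitions of~\cite{freund-rathjen}, including the term system $\partial T$, but we use none of its results. Apart from elementary facts about $\aca_0$, our only external ingredient is the Kleene normal form theorem.

Let us describe the argument informally. To get from (2) to (3), we express $\varphi(x)$ as the well-foundedness of a tree $\mathcal T_x$. For an order $Z$, we form a tree $F_Z$ of finite attempts to do two things at once: to climb a branch of some $\mathcal T_x$, and to assign ranks in $Z$ to the nodes of the trees $\mathcal T_y$ with $y<_Xx$. If $Z$ is well-founded, the premise of bar induction says that no attempt can go on forever. Hence $F$ is a dilator. It is normal because each attempt starts with a bound on its ranks. An upper derivative provides a well-order $W$ and an embedding $h:F_W\to W$. We now define the rank of a node $s$ as the value of $h$ on the attempt that climbs to $s$ and records ranks that have been defined before. Longer attempts are smaller, so this is a rank function, and all $\mathcal T_x$ are well-founded.

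To get from (3) to (1), call a term accessible if the order below it is well-founded. The derivative is generated from constants $\mu_x$, which denote fixed points, by operations that come from~$T$. These operations preserve accessibility, because $T$ preserves well-foundedness and initial segments. Each term below $\mu_x$ is generated from constants $\mu_y$ with $y<_Xx$. So bar induction shows that all constants, and hence all terms, are accessible.

Section~\ref{sect:dilators} contains the definitions and the required facts about dilators. The implications (2)$\Rightarrow$(3), (1)$\Rightarrow$(2) and (3)$\Rightarrow$(1) are proved in Sections~\ref{sect:to-bi}, \ref{sect:derivative} and~\ref{sect:accessible}, respectively. They are assembled in Theorem~\ref{thm:main}.

We now compare our proof with the original one, which is the only earlier proof that we know of, and record the origin of the ideas.
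\begin{itemize}
\item For (2)$\Rightarrow$(3) we retain two ideas from~\cite[Section~3]{freund-rathjen}. One is the simultaneous search, which comes from D.~Normann's proof that the notion of dilator is $\Pi^1_2$-complete (see~\cite[Annex~8.E]{girard-book}). The other is to replace a transfinite recursion by a recursion over codes. In~\cite{freund-rathjen} one builds a family of dilators, makes it normal by a double sum in the manner of Girard's flowers, computes the extension of this sum, and codes finite embeddings in order to embed a sum of Kleene-Brouwer orders. We need just one tree, and we only compare nodes that extend one another.
\item For (1)$\Rightarrow$(2), the linearity of $\partial T$, its functoriality and the monotonicity of its structure map are established by separate case analyses in~\cite[Section~4]{freund-rathjen}. We obtain all three from one comparison with $D^T$, which exhibits the term system as the union of Aczel's chain $X\to T_X\to T(T_X)\to\cdots$.
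\item For (3)$\Rightarrow$(1), the proof in~\cite[Section~5]{freund-rathjen} introduces heights of terms, relates them to supports and to the order, and runs a nested induction over a two-parameter family of initial segments, with cases for successors and limits. We replace all of this by the closure property mentioned above. Closure properties of accessible parts are a classical tool in well-ordering proofs, going back to G.~Gentzen~\cite{gentzen}.
\end{itemize}

The paper~\cite{freund-rathjen} contains further results, such as the universal property of~$\partial T$. These are not part of the equivalence and will not be discussed. Freund~\cite{freund-exponentiation} has lowered the base theory to $\rca_0$, by showing that (2) implies arithmetical comprehension and then invoking the original proof. His note can be combined with our proof in the same way. In~\cite{freund-single} he has characterized $\Pi^1_1$-induction along $\mathbb N$ by the existence of single fixed points. We recover this result in a few lines, as Corollary~\ref{cor:single}.

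\section{Normal dilators and their extensions}\label{sect:dilators}

In this section we recall the definitions from~\cite[Section~2]{freund-rathjen} and prove the few facts about them that we need. The two lemmas are standard (cf.~\cite{girard-pi2,freund-computable,freund-rathjen}).

Our base theory is $\aca_0$ (see~\cite{simpson09}). All orders are linear, with fields contained in~$\mathbb N$, and embeddings are strictly increasing functions. An order is well-founded if it has no infinite descending sequence. We view $n\in\mathbb N$ as the order $\{0,\dots,n-1\}$ and put $X\res x=\{y\in X\,|\,y<_Xx\}$. The image of a set $a$ under a function $f$ is denoted by~$f[a]$. For a finite $a\subseteq X$ we write $\en_a:|a|\to X$ for the increasing enumeration. For finite $a\subseteq c\subseteq X$, the embedding $\iota_a^c:|a|\to|c|$ is defined by $\en_c\circ\iota_a^c=\en_a$. Arguments of functors appear as subscripts or in parentheses.

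\begin{definition}[$\aca_0$]\label{def:prae}
A \emph{(coded) prae-dilator} $T$ assigns, functorially, an order $T_n$ to each $n\in\mathbb N$ and an embedding $T_f:T_n\to T_m$ to each embedding $f:n\to m$. Furthermore, each $\sigma\in T_n$ has a finite \emph{support} $\supp(\sigma)\subseteq n$, such that
\begin{enumerate}[label=(\roman*)]
\item we have $\supp(T_f(\sigma))=f[\supp(\sigma)]$,
\item the element $\sigma$ lies in the range of $T(\en_a)$ for $a=\supp(\sigma)$.
\end{enumerate}
A \emph{normal} prae-dilator comes, in addition, with embeddings $\mu^T_n:n\to T_n$ that are natural (i.\,e.~$T_f\circ\mu^T_n=\mu^T_m\circ f$) and satisfy
\begin{enumerate}[label=(\roman*),start=3]
\item for $\sigma\in T_n$ and $x\in n$ we have $\sigma<\mu^T_n(x)\Leftrightarrow\supp(\sigma)\subseteq n\res x$.
\end{enumerate}
\end{definition}

The two prae-dilators that we construct will be \emph{class-sized}. This means that they are explicitly defined on all orders and embeddings, and that the given conditions hold with arbitrary orders in place of $n$ and $m$. Restricting to finite orders, we then get a coded prae-dilator, which is denoted by the same letter. Conversely, a coded prae-dilator is extended as follows.

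\begin{definition}[$\aca_0$]\label{def:extension}
For a prae-dilator $T$, an order $X$ and an embedding $f:X\to Y$ we put
\begin{gather*}
D^T_X=\{\langle a,\sigma\rangle\,|\,a\subseteq X\text{ finite, }\sigma\in T_{|a|},\ \supp(\sigma)=|a|\},\\
\langle a,\sigma\rangle<\langle b,\tau\rangle\quad\Leftrightarrow\quad T(\iota_a^{a\cup b})(\sigma)<T(\iota_b^{a\cup b})(\tau),\\
D^T_f(\langle a,\sigma\rangle)=\langle f[a],\sigma\rangle.
\end{gather*}
We call $T$ a \emph{dilator} if $D^T_X$ is well-founded whenever $X$ is. If $T$ is normal, we define $\bar\mu^T_X:X\to D^T_X$ by $\bar\mu^T_X(x)=\langle\{x\},\mu^T_1(0)\rangle$.
\end{definition}

The last clause makes sense because $\mu^T_1(0)$ has support $\{0\}$: if the support were empty, then (iii) would give $\mu^T_1(0)<\mu^T_1(0)$.

\begin{lemma}[$\aca_0$]\label{lem:eta}
Let $T$ be a prae-dilator, and let $X$ range over the natural numbers (over all orders if $T$ is class-sized). Then
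\begin{equation*}
\eta_X(\langle a,\sigma\rangle)=T(\en_a)(\sigma)
\end{equation*}
defines a natural isomorphism $\eta_X:D^T_X\to T_X$, and $\eta_X(\langle a,\sigma\rangle)$ has support~$a$. If $T$ is normal, we have $\eta_X\circ\bar\mu^T_X=\mu^T_X$.
\end{lemma}
\begin{proof}
The claim about supports holds by~(i). As $T(\en_a)$ is injective, it follows that $\eta_X$ is injective. By (ii), an element of $T_X$ with support $a$ has the form $T(\en_a)(\sigma)$, and (i) forces $\supp(\sigma)=|a|$. So $\eta_X$ is surjective. If we apply the embedding $T(\en_{a\cup b})$ to the inequality that defines $\langle a,\sigma\rangle<\langle b,\tau\rangle$, we see that $\eta_X$ preserves and reflects~$<$. Naturality follows from $f\circ\en_a=\en_{f[a]}$, and the last claim from the naturality of~$\mu^T$.
\end{proof}

\begin{lemma}[$\aca_0$]\label{lem:extension}
For any prae-dilator $T$ the following holds.
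\begin{enumerate}[label=(\alph*)]
\item $D^T$ is a functor on orders and embeddings. For $Y\subseteq X$, the order $D^T_Y$ is the suborder of all $\langle a,\sigma\rangle\in D^T_X$ with $a\subseteq Y$.
\item If $T$ is normal, then the $\bar\mu^T_X$ form a natural family of embeddings, and we have $\langle a,\sigma\rangle<\bar\mu^T_X(x)\Leftrightarrow a\subseteq X\res x$.
\item If $T$ is normal and $I$ is an initial segment of $X$, then $D^T_I$ is an initial segment of $D^T_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $D^T_f$ is injective, and it preserves and reflects $<$ since we have $\iota_{f[a]}^{f[c]}=\iota_a^c$. The functor laws, the description of $D^T_Y$ and the naturality of $\bar\mu^T$ are immediate. The remaining claims in (a) and (b), in particular the linearity of $D^T_X$, concern finitely many elements at a time, and thus a finite $c\subseteq X$. Via $D^T(\en_c)$ they reduce to the case $X=|c|$, where Lemma~\ref{lem:eta} applies. For (c), assume $a\subseteq I$ and $x\in b\setminus I$. Then (b) yields $\langle a,\sigma\rangle<\bar\mu^T_X(x)\leq\langle b,\tau\rangle$.
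\end{proof}

The following spells out what is called a morphism $\xi:T\circ S\Rightarrow S$ of normal prae-dilators in~\cite{freund-rathjen}.

\begin{definition}[$\aca_0$]\label{def:upper}
An \emph{upper derivative} of a normal prae-dilator $T$ is a normal prae-dilator $S$ with a family of embeddings $\xi_n:D^T(S_n)\to S_n$ such that
\begin{equation*}
\xi_m\circ D^T(S_f)=S_f\circ\xi_n\qquad\text{and}\qquad\xi_n\circ\bar\mu^T_{S_n}\circ\mu^S_n=\mu^S_n
\end{equation*}
hold for all $n$ and all embeddings $f:n\to m$.
\end{definition}

We will use upper derivatives only through the next result. Intuitively, it provides a fixed point $W$ of $T$ with an increasing sequence of fixed points $w_x$ below it.

\begin{proposition}[$\aca_0$]\label{prop:glue}
Let $(S,\xi)$ be an upper derivative of $T$. For an order $X$, put $W=D^S_X$ and $w_x=\bar\mu^S_X(x)$. Then there is an embedding $g:D^T_W\to W$ with $g(\bar\mu^T_W(w_x))=w_x$ for all $x\in X$.
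\end{proposition}
\begin{proof}
For finite $c\subseteq X$, consider the embedding $j_c=D^S(\en_c)\circ\eta_{|c|}^{-1}:S_{|c|}\to W$ with range $D^S_c$. Each element of $D^T_W$ lies in the range of $D^T(j_c)$ for all sufficiently large~$c$. We define $g$ by
\begin{equation*}
g\circ D^T(j_c)=j_c\circ\xi_{|c|}.
\end{equation*}
These stipulations are compatible: for $c\subseteq d$ and $\iota=\iota_c^d$ we have $j_c=j_d\circ S_\iota$ by the naturality of $\eta$, and hence
\begin{equation*}
D^T(j_c)=D^T(j_d)\circ D^T(S_\iota)\qquad\text{and}\qquad j_c\circ\xi_{|c|}=j_d\circ\xi_{|d|}\circ D^T(S_\iota).
\end{equation*}
Since any two arguments are covered by a single $c$, the function $g$ is an embedding. For $c=\{x\}$ and $u=\mu^S_1(0)$ we have $j_c(u)=w_x$, so that we get
\begin{equation*}
g(\bar\mu^T_W(w_x))=g\circ D^T(j_c)\circ\bar\mu^T_{S_1}(u)=j_c\circ\xi_1\circ\bar\mu^T_{S_1}(u)=j_c(u)=w_x.\qedhere
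\end{equation*}
\end{proof}

\section{From fixed points to $\Pi^1_1$-bar induction}\label{sect:to-bi}

In this section we prove that (2) implies (3). We identify finite sequences with their codes, and we assume that the code of a sequence is at least its length.

A \emph{forest} is a set of non-empty finite sequences that is closed under non-empty initial segments. The first entry of a sequence is its \emph{root}. A \emph{branch} is an infinite sequence whose non-empty finite initial segments lie in the forest. If the entries come from an order $Y$, then the \emph{Kleene-Brouwer order} puts $\sigma<\tau$ when $\sigma$ properly extends $\tau$, or when $\sigma$ has the smaller entry at the first position where the two differ.

We recall why this order is well-founded if $Y$ is a well-order and the forest has no branch (cf.~\cite[Lemma~V.1.3]{simpson09}). Given $\sigma_0>\sigma_1>\dots$, arithmetical induction on $k$ shows that almost all $\sigma_n$ extend the same sequence $\tau_k$ of length~$k$. Indeed, almost all of them then extend $\tau_k$ properly, and their next entries are non-increasing, hence eventually constant. The $\tau_k$ determine a branch.

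Let us fix a well-order $X$. After renaming its elements we may assume $0\notin X$. An \emph{$X$-forest} is a forest $\mathcal T\subseteq\mathbb N^{<\omega}$ whose set of roots is $X$. We write $\mathcal T\res x$ for the set of all $s\in\mathcal T$ with root in $X\res x$. Call $\mathcal T$ \emph{progressive} if the following holds for all $x\in X$: if $\mathcal T\res x$ has no branch, then $\mathcal T$ has no branch with root~$x$. A \emph{ranking} of $A\subseteq\mathcal T$ in an order $Z$ is a function $r:A\to Z$ such that $r(t)<r(s)$ holds whenever $t\in A$ properly extends $s\in A$. Clearly, a forest with a ranking in a well-order has no branch.

\begin{lemma}[$\aca_0$]\label{lem:forest}
If no progressive $X$-forest has a branch, then $\Pi^1_1$-induction along $X$ holds.
\end{lemma}
\begin{proof}
Let $\varphi$ be $\Pi^1_1$. The Kleene normal form theorem~\cite[Lemma~V.1.4]{simpson09} provides an arithmetical $\theta$ such that $\aca_0$ proves
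\begin{equation*}
\varphi(x)\leftrightarrow\forall_{f:\mathbb N\to\mathbb N}\exists_n\,\theta(\langle f(0),\dots,f(n-1)\rangle,x).
\end{equation*}
Let $\mathcal T$ consist of the sequences $\langle x\rangle^\frown s$ such that $x\in X$ and $\theta(s',x)$ fails for all proper initial segments $s'$ of~$s$. Then $\varphi(x)$ holds precisely if no branch has root~$x$. So the premise of induction says that $\mathcal T$ is progressive, and the conclusion says that it has no branch.
\end{proof}

\begin{definition}[$\aca_0$]\label{def:F}
Let $\mathcal T$ be an $X$-forest. For an order $Z$, the forest $F_Z$ consists of the sequences $\mu^F_Z(z)=\langle(z,0)\rangle$ for $z\in Z$, and of all sequences
\begin{equation*}
\langle(z_0,s_0),\dots,(z_k,s_k)\rangle\in(Z\times\mathbb N)^{<\omega}
\end{equation*}
with the following properties:
\begin{enumerate}[label=(F\arabic*)]
\item we have $\langle s_0,\dots,s_k\rangle\in\mathcal T$,
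\item we have $z_i\leq z_0$ for all $i\leq k$,
\item the map $i\mapsto z_i$ is a ranking of $\{i\leq k\,|\,i\in\mathcal T\res s_0\}$ in $Z$.
\end{enumerate}
We order $Z\times\mathbb N$ lexicographically and equip $F_Z$ with the Kleene-Brouwer order. The support of a sequence is the set of its components $z_i$. For an embedding $f:Z\to Z'$, the map $F_f$ replaces each $z_i$ by $f(z_i)$.
\end{definition}

\begin{proposition}[$\aca_0$]\label{prop:F}
If $\mathcal T$ is progressive, then $F$ is a normal dilator.
\end{proposition}
\begin{proof}
Membership and order in $F_Z$ depend on the $z_i$ only through their relative order. Thus $F$ is a class-sized prae-dilator, and $\mu^F$ is a natural family of embeddings. As $0\notin X$, the sequence $\langle(z,0)\rangle$ has no proper extension in $F_Z$. So a sequence $\sigma$ with root $(z_0,s_0)$ lies below $\langle(z,0)\rangle$ precisely if $z_0<z$. By (F2) this is equivalent to $\supp(\sigma)\subseteq Z\res z$, which means that $F$ is normal.

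Let $Z$ be a well-order. Suppose that $(z_0,s_0),(z_1,s_1),\dots$ is a branch of $F_Z$. By (F3), the map $i\mapsto z_i$ is a ranking of $\mathcal T\res s_0$, so that this forest has no branch. By (F1), the $s_i$ form a branch of $\mathcal T$ with root $s_0$. This contradicts progressiveness. Hence $F_Z$ is well-founded, and so is $D^F_Z$, by Lemma~\ref{lem:eta}.
\end{proof}

The following construction is the heart of the implication.

\begin{theorem}[$\aca_0$]\label{thm:ranking}
Consider an $X$-forest $\mathcal T$, an order $W$, an embedding $h:F_W\to W$ and a family of elements $w_x\in W$ such that
\begin{equation*}
y<_Xx\quad\Rightarrow\quad h(\langle(w_y,y)\rangle)\leq w_x.
\end{equation*}
Then $\mathcal T$ has a ranking in $W$.
\end{theorem}
\begin{proof}
We define $r:\mathcal T\to W$ by course-of-values recursion over codes. Given $s=\langle s_0,\dots,s_k\rangle\in\mathcal T$ with root $x=s_0$, put
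\begin{equation*}
\hat s=\langle(z_0,s_0),\dots,(z_k,s_k)\rangle\qquad\text{with}\qquad z_i=\begin{cases}r(i)&\text{if $i\in\mathcal T\res x$},\\ w_x&\text{otherwise}.\end{cases}
\end{equation*}
The values $r(i)$ are available since $i\leq k<s$. Note that $0\notin\mathcal T$ yields $z_0=w_x$. Call $s$ \emph{good} if $\hat s\in F_W$. In this case we set $r(s)=h(\hat s)$, and otherwise we set $r(s)=w_x$. We make two observations.
\begin{enumerate}[label=(\Alph*)]
\item If $s$ and $t$ are good and $t$ properly extends $s$, then $r(t)<r(s)$. Indeed, $z_i$ depends only on $i$ and the root. So $\hat t$ properly extends $\hat s$, which means that we have $\hat t<\hat s$.
\item If $t\in\mathcal T\res x$ is good, then $r(t)\leq w_x$. Indeed, $\hat t$ begins with $(w_y,y)$ for some $y<_Xx$. So we have $r(t)\leq h(\langle(w_y,y)\rangle)\leq w_x$.
\end{enumerate}
By induction over codes, every $s\in\mathcal T$ is good: condition (F1) for $\hat s$ is trivial, and as all $i<s$ in $\mathcal T$ are good, (B) gives (F2) while (A) gives (F3). Now (A) shows that $r$ is a ranking.
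\end{proof}

\begin{corollary}[$\aca_0$]\label{cor:to-bi}
If each normal dilator has an upper derivative that is a dilator, then $\Pi^1_1$-bar induction holds.
\end{corollary}
\begin{proof}
Let $X$ be a well-order and $\mathcal T$ a progressive $X$-forest. By Proposition~\ref{prop:F} and the assumption, $F$ has an upper derivative $(S,\xi)$ such that $W=D^S_X$ is well-founded. Take $g$ and $w_x$ from Proposition~\ref{prop:glue}, and put $h=g\circ\eta_W^{-1}:F_W\to W$. For $y<_Xx$ we have $w_y<w_x$ and thus
\begin{equation*}
h(\langle(w_y,y)\rangle)<h(\langle(w_x,0)\rangle)=g(\bar\mu^F_W(w_x))=w_x.
\end{equation*}
By Theorem~\ref{thm:ranking}, the forest $\mathcal T$ has a ranking in $W$ and hence no branch. We conclude by Lemma~\ref{lem:forest}.
\end{proof}

\section{Building the derivative in stages}\label{sect:derivative}

In this section we fix a normal prae-dilator $T$ and show that $\partial T$ is an upper derivative of~$T$. For $X=n$, the following is the definition from~\cite[Section~4]{freund-rathjen}. It is convenient to state it for all orders.

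\begin{definition}[$\aca_0$]\label{def:derivative}
Given an order $X$, the set $\partial T_X$ is generated as follows. It contains a constant $\mu_x$ for each $x\in X$. It contains a term $\xi\langle a,\sigma\rangle$ for each finite $a\subseteq\partial T_X$ and each $\sigma\in T_{|a|}$ with $\supp(\sigma)=|a|$, unless $\langle a,\sigma\rangle$ is one of the \emph{exceptional} pairs $\langle\{\mu_x\},\mu^T_1(0)\rangle$. The relation $<$ on $\partial T_X$ is given by
\begin{enumerate}[label=(O\arabic*)]
\item $\mu_x<\mu_y$ iff $x<_Xy$,
\item $\mu_x<\xi\langle b,\tau\rangle$ iff $\mu_x\leq t$ for some $t\in b$,
\item $\xi\langle a,\sigma\rangle<\mu_y$ iff $s<\mu_y$ for all $s\in a$,
\item $\xi\langle a,\sigma\rangle<\xi\langle b,\tau\rangle$ iff $<$ is linear on $a\cup b$ and $\langle a,\sigma\rangle<\langle b,\tau\rangle$ holds in $D^T_{a\cup b}$.
\end{enumerate}
The support of a term is the set of all $x\in X$ such that $\mu_x$ occurs in it. For an embedding $f:X\to Y$, the map $\partial T_f$ replaces each $\mu_x$ by $\mu_{f(x)}$. We put $\mu^{\partial T}_X(x)=\mu_x$. Finally, $\xi^T_X$ sends an exceptional pair $\langle\{\mu_x\},\mu^T_1(0)\rangle$ to $\mu_x$, and any other pair $\langle a,\sigma\rangle$ as above to $\xi\langle a,\sigma\rangle$.
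\end{definition}

We code terms so that the elements of $a$ have smaller codes than $\xi\langle a,\sigma\rangle$. Then $s<t$ is decided by course-of-values recursion on $2^s+2^t$. Let $P^k_X$ be the set of terms in which $\xi$ is nested at most $k$ times, so that $P^0_X$ consists of the constants. Note that the underlying set of $D^T_P$ does not depend on the order of~$P$. By construction, $\xi^T_X$ is a bijection from $D^T(\partial T_X)$ onto $\partial T_X$, and it maps $D^T(P^k_X)$ onto $P^{k+1}_X$.

\begin{proposition}[$\aca_0$]\label{prop:iso}
The relation $<$ is a linear order on $\partial T_X$, and the map $\xi^T_X:D^T(\partial T_X)\to\partial T_X$ is an order isomorphism.
\end{proposition}
\begin{proof}
Assume that $<$ is linear on a set $P$ with $P^0_X\subseteq P\subseteq\partial T_X$. We claim that
\begin{equation*}
\rho<\rho'\quad\Leftrightarrow\quad\xi^T_X(\rho)<\xi^T_X(\rho')
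\end{equation*}
holds for all $\rho,\rho'\in D^T_P$. The exceptional pairs are the elements $\bar\mu^T_P(\mu_x)$. If both pairs are exceptional, the claim holds because $\bar\mu^T_P$ is an embedding. If neither is, it holds by (O4). If only $\rho'$ is exceptional, then (O3) is the equivalence from Lemma~\ref{lem:extension}(b). If only $\rho$ is exceptional, then $\rho<\rho'$ is the negation of $\rho'<\rho$, and (O2) is the negated form of the same equivalence.

Now $P^0_X\cong X$ is linear. If $P^k_X$ is linear, the claim shows that the same holds for $P^{k+1}_X\cong D^T(P^k_X)$. By induction, $\partial T_X$ is the union of a chain of linear orders, and hence linear. It remains to apply the claim to $P=\partial T_X$.
\end{proof}

\begin{proposition}[$\aca_0$]\label{prop:upper}
The given data make $\partial T$ a class-sized normal prae-dilator, and $(\partial T,\xi^T)$ is an upper derivative of $T$.
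\end{proposition}
\begin{proof}
For an embedding $f:X\to Y$, we show by induction on $k$ that $\partial T_f$ embeds $P^k_X$ into~$P^k_Y$. This is clear for $k=0$. If it holds for $k$, then we have
\begin{equation*}
\partial T_f\circ\xi^T_X=\xi^T_Y\circ D^T(\partial T_f)\qquad\text{on $D^T(P^k_X)$},
\end{equation*}
since $\langle\partial T_f[a],\sigma\rangle$ is exceptional precisely if $\langle a,\sigma\rangle$ is. So by Proposition~\ref{prop:iso}, the restriction of $\partial T_f$ to $P^{k+1}_X$ is a composition of embeddings with values in $P^{k+1}_Y$.

As $\partial T_f$ merely renames constants, the functor laws and conditions (i) and (ii) of Definition~\ref{def:prae} hold, and $\mu^{\partial T}$ is a natural family of embeddings. Condition (iii) says that $t<\mu_x$ is equivalent to $\supp(t)\subseteq X\res x$. It follows from (O1) and (O3) by induction over~$t$. The first equation in Definition~\ref{def:upper} has been displayed above. The second amounts to $\xi^T_n(\langle\{\mu_x\},\mu^T_1(0)\rangle)=\mu_x$, which holds by definition.
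\end{proof}

\section{From $\Pi^1_1$-bar induction to accessibility}\label{sect:accessible}

In this section we prove that (3) implies (1) and deduce the main theorem. Fix a normal dilator $T$ and an order~$X$. A term $t\in\partial T_X$ is \emph{accessible} if $\partial T_X\res t$ is well-founded. This is a $\Pi^1_1$-property of~$t$. By considering the first member of a descending sequence, we see that an initial segment of $\partial T_X$ is well-founded precisely if all of its elements are accessible.

\begin{lemma}[$\aca_0$]\label{lem:closure}
A term $\xi\langle a,\sigma\rangle\in\partial T_X$ is accessible if all elements of $a$ are.
\end{lemma}
\begin{proof}
The initial segment $I=\{t\,|\,t\leq s\text{ for some }s\in a\}$ consists of accessible terms and is thus well-founded. Since $T$ is a dilator, $D^T_I$ is well-founded. It contains $\langle a,\sigma\rangle$ and is an initial segment of $D^T(\partial T_X)$, by Lemma~\ref{lem:extension}(c). Its image under the isomorphism $\xi^T_X$ is a well-founded initial segment that contains $\xi\langle a,\sigma\rangle$.
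\end{proof}

We write $\bi$ for $\Pi^1_1$-bar induction and $\ind$ for the special case of induction along $\mathbb N$.

\begin{lemma}[$\aca_0+\ind$]\label{lem:terms}
Let $Y\subseteq X$ be a set such that $\mu_y$ is accessible for all $y\in Y$. Then each $t\in\partial T_X$ with $\supp(t)\subseteq Y$ is accessible.
\end{lemma}
\begin{proof}
Use induction over the code of $t$. Constants are covered by the assumption and all other terms by Lemma~\ref{lem:closure}.
\end{proof}

\begin{theorem}[$\aca_0+\bi$]\label{thm:wf}
If $T$ is a normal dilator and $X$ is a well-order, then $D^{\partial T}_X$ is well-founded.
\end{theorem}
\begin{proof}
We show that $\mu_x$ is accessible, by bar induction on $x\in X$. As $\partial T$ is normal, each $t<\mu_x$ has support in $X\res x$. So $t$ is accessible, by the induction hypothesis and Lemma~\ref{lem:terms}. It follows that $\mu_x$ is accessible. Once the induction is complete, Lemma~\ref{lem:terms} with $Y=X$ shows that all terms are accessible. Thus $\partial T_X$ is well-founded, and we have $D^{\partial T}_X\cong\partial T_X$ by Lemma~\ref{lem:eta}.
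\end{proof}

We have now proved the theorem of Freund and Rathjen. As usual, a universal $\Pi^1_1$-formula allows us to read (3) as a single statement.

\begin{theorem}[$\aca_0$]\label{thm:main}
The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item For each normal dilator $T$ and each well-order $X$, the order $D^{\partial T}_X$ is well-founded.
\item Each normal dilator $T$ has an upper derivative $(S,\xi)$ such that $S$ is a dilator.
\item $\Pi^1_1$-bar induction holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Given (1), we can take $(S,\xi)=(\partial T,\xi^T)$ in (2), due to Proposition~\ref{prop:upper}. Corollary~\ref{cor:to-bi} leads from (2) to (3), and Theorem~\ref{thm:wf} from (3) to (1).
\end{proof}

To conclude, we show that no further construction is needed for the main result of~\cite{freund-single}.

\begin{corollary}[$\aca_0$]\label{cor:single}
The principle $\ind$ holds if, and only if, each normal dilator $T$ admits an embedding $D^T_W\to W$ for some well-order~$W$.
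\end{corollary}
\begin{proof}
Given $\ind$, take $W=\partial T_\emptyset$ and apply Proposition~\ref{prop:iso} and Lemma~\ref{lem:terms}. For the converse, consider a progressive $X$-forest $\mathcal T$ for $X=\{1,2,\dots\}$. If we extend $F$ by a new least element with empty support, we still have a normal dilator. The assumption thus yields an embedding $h:F_W\to W$ for a non-empty well-order~$W$. Pick any $w_1\in W$ and put $w_{x+1}=\max\{w_x,h(\langle(w_x,x)\rangle)\}$. By Theorem~\ref{thm:ranking}, the forest $\mathcal T$ has no branch. Now Lemma~\ref{lem:forest} applies.
\end{proof}

\end{document}
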